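\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ddc}{dd^c}
\newcommand{\DSH}{{\rm DSH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Sharp regularity of equilibrium measures]{Sharp regularity of equilibrium measures of meromorphic maps and correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a meromorphic correspondence on a $k$-dimensional compact K\"ahler manifold whose dynamical degrees satisfy $d_k>d_{k-1}$. We show that the super-potential of its equilibrium measure is $\log^\gamma$-continuous for every $\gamma<\log d_k/\log d_{k-1}-1$. This bound is attained in dimension $1$ and is asymptotically attained by rational maps in every higher dimension. In particular, H\"older continuity fails in general. We also identify the best exponent of each correspondence in terms of the integrability of a single function, and compute it from ramification data on Riemann surfaces.
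\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 32H50, 32U40, 37F05, 37F80.

\section{Introduction}\label{sec-intro}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $k$ such that $\vol:=\omega^k$ is a probability measure, and $\pi_1,\pi_2$ are the two projections of $X\times X$. A \textit{meromorphic correspondence} $f$ on $X$ is determined by its graph $\Gamma=\sum\Gamma_j$. This is a finite sum, with repetitions allowed, of irreducible $k$-dimensional analytic subsets of $X\times X$, each of which is sent onto $X$ by both projections. The image of a set $A$ is $f(A):=\pi_2(\pi_1^{-1}(A)\cap\Gamma)$. Dominant meromorphic maps are particular cases. The \textit{dynamical degrees} of $f$ are the numbers
$$d_p:=\lim_{n\to\infty}\norm{(f^n)^*(\omega^p)}^{1/n}\geq 1,\qquad 0\leq p\leq k,$$
where $\norm{\cdot}$ denotes the mass. Thus $d_0$ and $d_k$ are the degrees of $\pi_1$ and $\pi_2$ on $\Gamma$.

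A function $\phi$, defined off a pluripolar set, is \textit{d.s.h.}\ if it is a difference of two quasi-plurisubharmonic (quasi-p.s.h.) functions. On the space $\DSH(X)$ of these functions, put
$$[\phi]:=\inf\norm{T^\pm}\quad\text{and}\quad\norm{\phi}_\DSH:=\Big|\int_X\phi\,\omega^k\Big|+[\phi],$$
where $T^\pm$ run over the positive closed $(1,1)$-currents with $\ddc\phi=T^+-T^-$.

We always assume that $d_k>d_{k-1}$. By a theorem of Dinh and Sibony \cite{DS-CMH}, see also Guedj \cite{Guedj-Ann} for maps, the measures $d_k^{-n}(f^n)^*(\omega^k)$ then tend to a probability measure $\mu$, the \textit{equilibrium measure} of $f$. It satisfies $f^*(\mu)=d_k\mu$ and integrates all quasi-p.s.h.\ functions. Its \textit{super-potential} $\phi\mapsto\int\phi\,d\mu$ is a bounded functional on $\DSH(X)$. For $\gamma>0$, the super-potential is called \textit{$\log^\gamma$-continuous} if on each bounded subset of $\DSH(X)$ there is an estimate
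\begin{equation}\label{def-log}
\Big|\int_X\phi\,d\mu-\int_X\psi\,d\mu\Big|\leq c\big(\log^\star\norm{\phi-\psi}_{L^1}\big)^{-\gamma},\qquad \log^\star t:=1+|\log t|.
\end{equation}

For holomorphic endomorphisms of $\Pb^k$, the super-potential is H\"older continuous \cite{DS-Acta}. In the general case, Dinh and Wu \cite{DW} proved \eqref{def-log} for some $\gamma>0$. Their exponent comes from a \L ojasiewicz inequality for an iterate of $f$ and is not explicit. Luo and Vergamini \cite{LV} recently obtained the analogous statement for Green currents of holomorphic correspondences, again for some positive exponent. For related regularity questions, see \cite{DiF,DG}, and \cite{Monakov} for stationary measures of random systems.

\medskip

Denote by $\gamma^*(f)$ the supremum of the exponents $\gamma$ for which \eqref{def-log} holds, and set
$$\gamma_0(f):={\log d_k\over\log d_{k-1}}-1,$$
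with $\gamma_0(f):=+\infty$ if $d_{k-1}=1$. Our main theorem says that $\gamma^*(f)\geq\gamma_0(f)$, however singular the graph of $f$ may be.

\begin{theorem}\label{thm-main}
Suppose that $d_k>d_{k-1}$, and let $1<\lambda<d_k$ be such that $\norm{(f^n)^*(\omega^{k-1})}=O(\lambda^n)$. Then the super-potential of $\mu$ is $\log^\gamma$-continuous for
$$\gamma={\log d_k\over\log\lambda}-1.$$
In particular, \eqref{def-log} holds for every $0<\gamma<\gamma_0(f)$. It also holds for $\gamma=\gamma_0(f)$ when $d_{k-1}>1$ and $\norm{(f^n)^*(\omega^{k-1})}=O(d_{k-1}^n)$.
\end{theorem}

The last growth condition is automatic for $k=1$. It also holds for meromorphic maps of surfaces with $d_2<d_1^2$, by \cite{BFJ}. The next result shows that the exponent is sharp.

\begin{theorem}\label{thm-sharp}
Let $d>a\geq2$ be integers and let $P(z):=2(z^d+d\cdot z)$.
\begin{enumerate}
\item The correspondence $f$ on $\Pb^1$ with graph $\{(z,w):\,w^a=P(z)\}$ has $d_0=a$ and $d_1=d$. For this correspondence, \eqref{def-log} holds if and only if $\gamma\leq\gamma_0(f)$.
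\item Let $k\geq2$ and $d\geq a+2$. The rational map of $\Pb^k$ given by
$$f(z_1,\ldots,z_k):=\big(z_2,\ldots,z_k,\,P(z_1)/z_2^a\big)$$
satisfies $d_k=d>d_{k-1}$ and
$${\log d\over\log\big(a+(d/a)^{k-1}\big)}-1\leq\gamma_0(f)\leq\gamma^*(f)\leq{\log d\over\log a}-1.$$
\end{enumerate}
In both cases, some quasi-p.s.h.\ function is not in $L^p(\mu)$ for $p=\log d/\log a$. Moreover, for all $k\geq2$ and $s\in[0,1/(k-1)]$, there is a sequence of maps as in {\rm(2)} along which $\gamma_0$ and $\gamma^*$ both tend to $s$.
\end{theorem}

For a meromorphic map in dimension $k\geq2$, the log-concavity of the dynamical degrees gives $\gamma_0\leq1/(k-1)$. So Theorem \ref{thm-main} is asymptotically optimal for maps over the whole range of $\gamma_0$. We do not know whether a single map with $k\geq 2$ can satisfy $\gamma^*=\gamma_0$. The theorem also shows that the equilibrium measure of a rational map may fail to be moderate, i.e., to integrate quasi-p.s.h.\ functions exponentially, and that its super-potential may fail to be H\"older continuous.

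\medskip

We now turn to the exact value of $\gamma^*(f)$. Fix any non-empty proper analytic subset $\Sigma$ of $X$ such that both projections of every $\Gamma_j$ are unramified coverings over $X\setminus\Sigma$.

\begin{theorem}\label{thm-exact}
For every meromorphic correspondence with $d_k>d_{k-1}$, we have
$$1+\gamma^*(f)=\sup\big\{p:\,\DSH(X)\subset L^p(\mu)\big\}=\sup\big\{p:\,\log\dist(\cdot,\Sigma)\in L^p(\mu)\big\}.$$
\end{theorem}

Let $\widetilde\Gamma$ be the disjoint union of desingularizations of the $\Gamma_j$, chosen to be isomorphisms over the regular parts. Let $\Pi_1,\Pi_2:\widetilde\Gamma\to X$ be the maps induced by $\pi_1,\pi_2$. When $k=1$, a \textit{path of length $n$ from $x$ to $y$} is a sequence $\ell=(z_1,\ldots,z_n)$ in $\widetilde\Gamma$ with
$$\Pi_1(z_1)=x,\qquad \Pi_2(z_j)=\Pi_1(z_{j+1})\ \text{ for } j<n,\qquad \Pi_2(z_n)=y.$$
It is a \textit{loop at $x$} if $y=x$. Let $e_i(\ell)$ be the product of the local degrees of $\Pi_i$ at $z_1,\ldots,z_n$.

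\begin{theorem}\label{thm-curve}
Suppose that $k=1$ and $d_1>d_0$. Then $\gamma^*(f)$ is the supremum of the numbers $\gamma\geq0$ such that
\begin{equation}\label{loop}
\sum_{\ell}e_1(\ell)^{1+\gamma}e_2(\ell)^{-\gamma}\leq d_1^n\quad\text{for all } n\geq1\text{ and }x\in\supp\mu,
\end{equation}
where $\ell$ runs over the loops of length $n$ at $x$. In particular, $\gamma^*(f)=+\infty$ if and only if $e_1(\ell)\leq e_2(\ell)$ for every loop at a point of $\supp\mu$.
\end{theorem}

Condition \eqref{loop} is analogous to the moment condition which governs power tails in Kesten's work on random difference equations \cite{Kesten}.

The proof in \cite{DW} iterates a H\"older estimate for $f_*$. Here we estimate directly how close the $d_k^n$ preimages of a typical point can come to $\Sigma$. This yields
$$\vol f^n(A)\leq C(\vol A)^{c/\lambda^n}.$$
It is a counterpart of the lower bounds for $\vol f^n(A)$ used in the study of Green currents, see Favre--Jonsson \cite{FJ} and Guedj \cite{Guedj-vol}.

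Section \ref{sec-push} collects the properties of $f_*$ that we need. Theorems \ref{thm-main}, \ref{thm-exact} and \ref{thm-curve} are proved in Sections \ref{sec-proof}, \ref{sec-exact} and \ref{sec-curve}, and the examples are treated in Section \ref{sec-ex}.

\section{Push-forward of d.s.h.\ functions}\label{sec-push}

The material of this section is essentially standard, see \cite{DS-CMH,DS-CIME,DW}. From now on $d:=d_k$. The letters $C,c$ denote positive constants which may change from line to line.

\begin{lemma}\label{lem-dsh}
There are $C,\alpha>0$ such that the following hold for all $M>0$ and all d.s.h.\ functions $\phi$ with $[\phi]\leq M$.
\begin{enumerate}
\item We can write $\phi=m+\phi_1-\phi_2$ with $m\in\R$ and $\phi_i$ quasi-p.s.h., where $\max\phi_i=0$, $\ddc\phi_i\geq-CM\omega$ and $\int|\phi_i|\,d\mu\leq CM$.
\item For every $t\in\R$, the functions $\max(\phi,t)$, $\min(\phi,t)$ and $|\phi|$ are d.s.h., and their semi-norms $[\,\cdot\,]$ are at most $CM$.
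\item $\vol\{|\phi-\int\phi\,\omega^k|>s\}\leq Ce^{-\alpha s/M}$ for $s\geq0$.
\item If $\phi\geq0$ and $\vol\{\phi>0\}\leq1/2$, then
$$\int_X\phi\,d\mu\leq CM\quad\text{and}\quad\vol\{\phi>s\}\leq Ce^{-\alpha s/M}\ \text{ for } s\geq0.$$
\end{enumerate}
\end{lemma}

\proof
The decomposition in (1), with $\norm{\phi_i}_\DSH\leq CM$, is in \cite{DS-CMH}. The integral bound follows because the super-potential of $\mu$ is bounded. For (2), write
$$\max(\phi,t)=\max(m+\phi_1,t+\phi_2)-\phi_2.$$
Both terms on the right are $CM\omega$-p.s.h. The other two functions in (2) are treated by applying this to $\pm\phi$. Assertion (3) follows from (1) and the uniform exponential integrability of $\omega$-p.s.h.\ functions with maximum $0$, see \cite{Hormander}.

For (4), let $m_0:=\int\phi\,\omega^k$. Since $|\phi-m_0|=m_0$ on a set of volume at least $1/2$, (3) gives $m_0\leq CM$. Hence $\norm{\phi}_\DSH\leq CM$, and both estimates follow.
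\endproof

For a Borel function $\phi$ and $x\notin\Sigma$, put
$$f_*\phi(x):=\sum_{z\in\Pi_2^{-1}(x)}\phi(\Pi_1(z)),$$
and put $f_*\phi:=0$ on $\Sigma$. We call the $d$ points $\Pi_1(z)$, listed with repetitions, the \textit{preimages} of $x$. As $\mu$ does not charge pluripolar sets, the identity $f^*(\mu)=d\cdot\mu$ reads
\begin{equation}\label{inv}
\int_Xf_*\phi\,d\mu=d\int_X\phi\,d\mu\quad\text{for all Borel functions }\phi\geq0.
\end{equation}
If $\phi$ is d.s.h., then $f_*^n\phi$ agrees off a pluripolar set with the d.s.h.\ function $(f^n)_*\phi$.

\begin{lemma}\label{lem-growth}
With $\lambda$ as in Theorem \ref{thm-main}, we have $[f_*^n\phi]\leq C\lambda^n[\phi]$ for all $n\geq0$ and $\phi\in\DSH(X)$.
\end{lemma}

\proof
If $\ddc\phi=T^+-T^-$, then $\ddc(f^n)_*\phi=(f^n)_*T^+-(f^n)_*T^-$. For a positive closed $(1,1)$-current $T\neq0$, the current $(f^n)_*T$ is positive and closed. Its mass is a linear function of the class $\{T\}$, and this function is non-negative on K\"ahler classes. The class $C\norm{T}\{\omega\}-\{T\}$ is K\"ahler for some $C$ depending only on $(X,\omega)$. Therefore
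$$\norm{(f^n)_*T}\leq C\norm{T}\,\norm{(f^n)_*\omega}=C\norm{T}\,\norm{(f^n)^*(\omega^{k-1})}\lesssim\lambda^n\norm{T},$$
which gives the lemma.
\endproof

For $s\geq1$, define
$$G_s:=\{x\in X:\,\dist(x,\Sigma)\geq e^{-s}\}.$$
The first assertion below is a version of an estimate in the proof of \cite[Lemma 3.2]{DW}.

\begin{lemma}\label{lem-loj}
For every large enough constant $L$ and all $s\geq1$, the following hold.
\begin{enumerate}
\item $\norm{f_*(\one_{G_s}\phi)}_{L^1}\leq e^{Ls}\norm{\phi}_{L^1}$ for $\phi\in L^1(X)$.
\item If $x\in G_s$ and $\dist(x,x')\leq e^{-Ls}$, then $x'\in G_{s+1}$. Moreover, the preimages $y_i$ of $x$ and $y_i'$ of $x'$ can be numbered so that $\dist(y_i,y_i')\leq e^{Ls}\dist(x,x')$ for $1\leq i\leq d$.
\end{enumerate}
\end{lemma}

\proof
Fix a Hermitian form $\widetilde\omega$ on $\widetilde\Gamma$. The Jacobian of $\Pi_i$ vanishes only over $\Sigma$, and $\Pi_i$ is Lipschitz. So the \L ojasiewicz inequality gives $N>0$ such that
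$$|\mathrm{Jac}\,\Pi_i(z)|\gtrsim\dist(\Pi_i(z),\Sigma)^N\quad\text{for } z\in\widetilde\Gamma \text{ and } i=1,2.$$
Hence $(\Pi_1)_*\Pi_2^*(\omega^k)\lesssim(\Pi_1)_*(\widetilde\omega^k)\lesssim e^{2Ns}\omega^k$ on $G_s$. This proves (1).

For (2), take $L\geq2$. A minimizing geodesic from $x$ to $x'$ then lies in $G_{s+1}$. Over this set, the inverse of the differential of $\Pi_2$ has norm $\lesssim e^{Ns}$. So the $d$ lifts of the geodesic by $\Pi_2$ have length $\lesssim e^{Ns}\dist(x,x')$, and so do their images by $\Pi_1$.
\endproof

Finally, there is a quasi-p.s.h.\ function with logarithmic poles exactly along $\Sigma$, see \cite[Lemma 2.1]{DP}. So we can fix a function $h\geq1$ such that $-h$ is quasi-p.s.h.\ and $h\geq-\log\dist(\cdot,\Sigma)$. In particular, $\{h\leq s\}\subset G_s$.

\section{Proof of the main theorem}\label{sec-proof}

For a Borel set $A$, write $F(A):=f(A)\setminus\Sigma=\{f_*\one_A\geq1\}$. The operation $F$ commutes with unions, and $F^n(A)$ differs from $f^n(A)$ by a pluripolar set. For $\phi\geq0$, we have $\{f_*^n\phi>0\}=F^n(\{\phi>0\})$. Lemma \ref{lem-loj}(1) gives
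\begin{equation}\label{one-step}
\vol F\big(A\cap\{h\leq s\}\big)\leq e^{Ls}\vol A\quad\text{for } s\geq1.
\end{equation}
We also have $\vol F(A)\leq\int_Af^*(\omega^k)$. Since $f^*(\omega^k)$ is an $L^1$-form, there is $\eta>0$ such that
\begin{equation}\label{eta}
\vol A\leq\eta\quad\Longrightarrow\quad\vol F(A)\leq1/2.
\end{equation}

The key lemma says that, for most points $x$, we have $h=O(\lambda^n)$ at \textit{all} the $d^n$ preimages of $x$ by $f^n$.

\begin{lemma}\label{lem-key}
There are constants $C_0\geq1$ and $\beta>0$ such that
$$\vol F^n\big(\{h>(C_0+s)\lambda^n\}\big)\leq C_0e^{-\beta s}\quad\text{for all } n\geq0\text{ and }s\geq0.$$
\end{lemma}

\proof
Put $E_n(t):=F^n(\{h>t\})$.

\medskip\noindent\textbf{Claim.} There are $C_1\geq 1$ and $\beta>0$, independent of $n$ and $t$, such that
$$\vol E_n(t)\leq1/2\quad\Longrightarrow\quad\vol E_n(t+s\lambda^n)\leq C_1e^{-\beta s}\ \text{ for all } s\geq0.$$

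\proof[Proof of the Claim]
Consider $u:=f_*^n\big(\max(h-t,0)\big)\geq0$. By Lemmas \ref{lem-dsh}(2) and \ref{lem-growth}, we have $[u]\leq C\lambda^n$ with $C$ independent of $n$ and $t$. Moreover, $\{u>0\}=E_n(t)$. At a point of $E_n(t+s\lambda^n)$, one of the non-negative terms in the sum defining $u$ exceeds $s\lambda^n$. So this set is contained in $\{u>s\lambda^n\}$, and Lemma \ref{lem-dsh}(4) gives the Claim.
\endproof

Choose $s_0>0$ with $C_1e^{-\beta s_0}\leq\eta$ and $t_0>0$ with $\vol E_0(t_0)\leq1/2$. Define $t_{n+1}:=t_n+s_0\lambda^n$. If $\vol E_n(t_n)\leq1/2$, the Claim gives $\vol E_n(t_{n+1})\leq\eta$, and then \eqref{eta} gives $\vol E_{n+1}(t_{n+1})\leq1/2$. By induction, $\vol E_n(t_n)\leq1/2$ for all $n$. Since $\lambda>1$, we have $t_n\leq C_0\lambda^n$ for some $C_0\geq C_1$. It remains to apply the Claim with $t=t_n$.
\endproof

\begin{proposition}\label{prop-vol}
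There are $C,c>0$ such that, for all Borel sets $A$ and all $n\geq1$,
$$\vol F^n(A)\leq C(\vol A)^{c/\lambda^n}.$$
\end{proposition}

\proof
Let $s\geq0$. For $1\leq m\leq n$, put $\tau_m:=(C_0+s+n-m)\lambda^m$. Define
$$A_n:=A\quad\text{and}\quad A_{m-1}:=F\big(A_m\cap\{h\leq\tau_m\}\big).$$
Then $F^m(A_m)\subset F^{m-1}(A_{m-1})\cup F^m(\{h>\tau_m\})$, and therefore
$$F^n(A)\subset A_0\cup\bigcup_{m=1}^nF^m(\{h>\tau_m\}).$$
By \eqref{one-step}, $\vol A_0\leq\exp(L\sum\tau_m)\vol A$. Since $\lambda>1$, we have $L\sum\tau_m\leq C_2(1+s)\lambda^n$ for a constant $C_2$. By Lemma \ref{lem-key}, the union over $m$ has volume at most $C_0\sum_me^{-\beta(s+n-m)}\leq Ce^{-\beta s}$. Hence
$$\vol F^n(A)\leq e^{C_2(1+s)\lambda^n}\vol A+Ce^{-\beta s}.$$
If $\vol A=0$, we let $s\to\infty$. Otherwise, write $\vol A=e^{-\tau\lambda^n}$. We need to show that $\vol F^n(A)\leq Ce^{-c\tau}$. This is trivial for $\tau\leq2C_2$. For $\tau>2C_2$, it follows by choosing $s$ with $C_2(1+s)=\tau/2$.
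\endproof

By linearity, \eqref{def-log} is equivalent to the following property: for all large $t$,
\begin{equation}\label{reform}
\norm{\phi}_\DSH\leq1\ \text{ and }\ \norm{\phi}_{L^1}\leq e^{-t}\quad\Longrightarrow\quad\Big|\int_X\phi\,d\mu\Big|\leq Ct^{-\gamma}.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
Let $\phi$ and $t$ be as in \eqref{reform}. Put
$$\psi:=\max\big(|\phi|-e^{-t/2},0\big)\quad\text{and}\quad A:=\{\psi>0\}.$$
We have $[\psi]\leq C$ and $\vol A\leq e^{-t/2}$. With the constants of Proposition \ref{prop-vol}, fix $K>0$ such that $Ce^{-cK/2}\leq1/2$. As $t$ is large, there is $n\geq1$ with $K\lambda^n\leq t<K\lambda^{n+1}$. Then the set $\{f_*^n\psi>0\}=F^n(A)$ has volume at most $1/2$. Using \eqref{inv} and Lemmas \ref{lem-dsh}(4) and \ref{lem-growth}, we obtain
$$\int_X\psi\,d\mu=d^{-n}\int_Xf_*^n\psi\,d\mu\lesssim(\lambda/d)^n=\lambda^{-n\gamma}\lesssim t^{-\gamma}.$$
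Since $|\phi|\leq\psi+e^{-t/2}$, property \eqref{reform} holds. The remaining assertions follow by letting $\lambda$ decrease to $d_{k-1}$, or by taking $\lambda=d_{k-1}$.
\end{proof}

\section{The exact exponent}\label{sec-exact}

Fix $\lambda$ with $d_{k-1}<\lambda<d$ and put $\Lambda:=d^{-1}f_*$. Theorem \ref{thm-exact} rests on the following inequality.

\begin{proposition}\label{prop-three}
There is $C>0$ such that for all $n\geq1$, $s\geq1$, $T>0$ and all d.s.h.\ functions $\phi$ with $0\leq\phi\leq T$, we have
$$\int_X\phi\,d\mu\leq C(\lambda/d)^n[\phi]+(n+1)\,T\,\mu(X\setminus G_s)+e^{Cns}\norm{\phi}_{L^1}.$$
\end{proposition}

\proof
Define $\Lambda_s\psi:=\one_{G_s}\Lambda(\one_{G_s}\psi)$ and $w_{n,s}:=\Lambda_s^n\one_{G_s}$. Thus $w_{n,s}(x)$ is the proportion of the backward orbits of $x$ of length $n$ which stay in $G_s$. We have $0\leq w_{n,s}\leq1$ and $w_{n+1,s}=\one_{G_s}\Lambda w_{n,s}$. By \eqref{inv} and induction,
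\begin{equation}\label{bad}
\int_X(1-w_{n,s})\,d\mu\leq(n+1)\,\mu(X\setminus G_s).
\end{equation}

\noindent\textbf{Claim 1.} If $n\geq0$ and $\dist(x,x')\leq e^{-(n+1)Ls}$, then $w_{n,s+1}(x')\geq w_{n,s}(x)$.

\proof[Proof of Claim 1]
We may assume that $x\in G_s$. Then $x'\in G_{s+1}$ by Lemma \ref{lem-loj}(2), which settles the case $n=0$. For $n\geq1$, the same lemma pairs the preimages of $x$ and $x'$ at distance at most $e^{-nLs}$. We apply the induction hypothesis to each pair and take the average.
\endproof

Denote by $u_r(x)$ the mean value of a function $u$ on the ball $B(x,r)$ with respect to $\omega^k$.

\medskip\noindent\textbf{Claim 2.} There is $r_0>0$ such that $\int(u-u_r)\,d\mu\leq C[u]$ for all d.s.h.\ $u$ and $0<r\leq r_0$.

\proof[Proof of Claim 2]
Write $u=m+v-v'$ as in Lemma \ref{lem-dsh}(1). As $v,v'\leq0$, we have $u\leq m-v'$ and $u_r\geq m+v_r$. In a fixed finite atlas, $B(x,r)$ lies in a Euclidean ball centered at $x$ of comparable volume. Since $v\leq0$ and $\ddc v\geq-C[u]\omega$, the sub-mean value inequality on that ball gives $-v_r(x)\leq C(|v(x)|+[u])$. Hence $u-u_r\leq|v'|+C|v|+C[u]$. We integrate with respect to $\mu$ and use Lemma \ref{lem-dsh}(1).
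\endproof

Take $u:=\Lambda^n\phi$ and $r:=e^{-(n+1)Ls}$. We can assume that $L$ is so large that $r\leq r_0$. From $\Lambda^n(T-\phi)\geq\Lambda_{s+1}^n(T-\phi)$ we get
$$u\leq T(1-w_{n,s+1})+\Lambda_{s+1}^n\phi.$$
We average this inequality over $B(x,r)$. By Claim 1 and Lemma \ref{lem-loj}(1),
$$u_r(x)\leq T\big(1-w_{n,s}(x)\big)+Cr^{-2k}e^{nL(s+1)}\norm{\phi}_{L^1}.$$
On the other hand, \eqref{inv}, Claim 2 and Lemma \ref{lem-growth} give
$$\int_X\phi\,d\mu=\int_Xu\,d\mu\leq C(\lambda/d)^n[\phi]+\int_Xu_r\,d\mu.$$
The proposition follows from the last two inequalities and \eqref{bad}.
\endproof

\begin{proof}[Proof of Theorem \ref{thm-exact}]
Denote the two suprema in the statement by $p_1$ and $p_2$, in this order. Since $|\log\dist(\cdot,\Sigma)|\lesssim h$, we have $p_1\leq p_2$.

To show that $1+\gamma^*\leq p_1$, we use the truncation argument by which H\"older super-potentials are known to give moderate measures, see \cite{DS-CIME}. Assume \eqref{def-log} and let $\phi$ be d.s.h. By Lemma \ref{lem-dsh}, the functions $\phi_t:=\max(|\phi|-t,0)$, $t\geq1$, are bounded in $\DSH(X)$ and satisfy $\norm{\phi_t}_{L^1}\lesssim e^{-ct}$. Hence
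$$\mu\{|\phi|>2t\}\leq t^{-1}\int_X\phi_t\,d\mu\lesssim t^{-1-\gamma}.$$
So $\phi\in L^p(\mu)$ for all $p<1+\gamma$.

It remains to show that $p_2\leq1+\gamma^*$. Assume that $\log\dist(\cdot,\Sigma)\in L^p(\mu)$ with $p>1$, so that $\mu(X\setminus G_s)\lesssim s^{-p}$. Fix $0<\gamma<p-1$ and $M>0$. For $t$ large, consider a d.s.h.\ function $\psi$ with
\begin{equation}\label{slice}
[\psi]\leq M,\qquad0\leq\psi\leq Mt,\qquad\norm{\psi}_{L^1}\leq e^{-t}.
\end{equation}
We apply Proposition \ref{prop-three} with $n:=\lceil p\log t/\log(d/\lambda)\rceil$ and $s:=t/(2Cn)$, where $C$ is the constant of that proposition. This yields
\begin{equation}\label{slice-est}
\int_X\psi\,d\mu\lesssim t^{-p}+t^{1-p}(\log t)^{p+1}+e^{-t/2}\lesssim t^{-\gamma}.
\end{equation}

Now let $\phi$ and $t$ be as in \eqref{reform}. For a constant $K>0$, write $|\phi|=\sum_{j\geq0}\psi_j$ with
$$\psi_0:=\min(|\phi|,2Kt),\qquad\psi_j:=\min\big(\max(|\phi|-2^jKt,0),\,2^jKt\big)\ \text{ for } j\geq1.$$
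By Lemma \ref{lem-dsh}(3), we can fix $K$, independent of $\phi$ and $t$, such that $\norm{\psi_j}_{L^1}\leq e^{-2^jt}$ for all $j\geq1$. This also holds for $j=0$. By Lemma \ref{lem-dsh}(2), each $\psi_j$ satisfies \eqref{slice} with $2^jt$ in place of $t$ and with a uniform constant $M$. So \eqref{slice-est} gives
$$\int_X|\phi|\,d\mu\lesssim\sum_{j\geq0}(2^jt)^{-\gamma}\lesssim t^{-\gamma}.$$
Thus $\gamma^*\geq p-1$, and the theorem is proved.
\end{proof}

\section{Correspondences on Riemann surfaces}\label{sec-curve}

In this section $k=1$, $d=d_1$ and $J:=\supp\mu$. Put
$$m_x(t):=\mu\big(B(x,e^{-t})\big)\quad\text{and}\quad m(t):=\sup_{x\in X}m_x(t).$$
Up to uniformly bounded functions, the functions $\log\dist(\cdot,x)$ form a bounded family in $\DSH(X)$. Hence $m(t)\lesssim1/t$.

We have $\mu=d^{-1}(\Pi_1)_*\Pi_2^*(\mu)$, and near any point of $\widetilde\Gamma$ each map $\Pi_i$ has the form $\zeta\mapsto\zeta^{e_i}$ in suitable coordinates. This gives the case $n=1$ of the following inequalities, and the general case follows by iteration. For each $x$ and $n$, there is $C>0$ such that for $t$ large,
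\begin{equation}\label{renewal}
\sum_\ell{e_2(\ell)\over d^n}\,m_{y(\ell)}\Big({e_2(\ell)\over e_1(\ell)}t+C\Big)\leq m_x(t)\leq\sum_\ell{e_2(\ell)\over d^n}\,m_{y(\ell)}\Big({e_2(\ell)\over e_1(\ell)}t-C\Big).
\end{equation}
Here $\ell$ runs over the paths of length $n$ from $x$, and $y(\ell)$ is the end point of $\ell$. The lower bound shows that a path which ends in $J$ visits only points of $J$.

Define the weight
$$W_\gamma(\ell):=d^{-n}e_1(\ell)^{1+\gamma}e_2(\ell)^{-\gamma}.$$
It is multiplicative under concatenation, and the empty path has weight $1$. The paths of length $n$ from a given point have total $W_0$-weight $(d_0/d)^n$. Let $S_n(\gamma)$ be the supremum over $x$ of the total $W_\gamma$-weight of the paths of length $n$ from $x$ which end in $J$.

\begin{lemma}\label{lem-paths}
If \eqref{loop} holds for some $\gamma'>\gamma>0$, then $S_n(\gamma)\to0$.
\end{lemma}

\proof
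We first show that $S_n(\gamma')$ grows at most polynomially. We use the weight $W_{\gamma'}$ and consider only paths in $J$. We say that a step $z$ of a path starts at $\Pi_1(z)$. The steps starting at a given point have total weight at most $K:=d_0^{\gamma'}$. If the point is not in the finite set $\Sigma$, then $e_1=1$ for these steps, and their total weight is at most $1$.

For $Y\subset\Sigma\cap J$, call a path $Y$-admissible if none of its steps starts in $\Sigma\setminus Y$. Let $Q_Y(n)$ be the supremum, over $x\in J$ and $0\leq j\leq n$, of the total weight of the $Y$-admissible paths of length $j$ from $x$. Then $Q_\varnothing(n)\leq1$.

Let $y\in(\Sigma\cap J)\setminus Y$. A $(Y\cup\{y\})$-admissible path which is not $Y$-admissible splits into four parts: a $Y$-admissible path, a possibly empty loop at $y$, the last step starting at $y$, and another $Y$-admissible path. By \eqref{loop}, the loops at $y$ of any given length have total weight at most $1$. Summing over the lengths of the first two parts, we get
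$$Q_{Y\cup\{y\}}(n)\leq Q_Y(n)+Kn^2Q_Y(n)^2.$$
So $S_n(\gamma')\leq Q_{\Sigma\cap J}(n)$ is bounded by a polynomial in $n$.

With $\theta:=\gamma/\gamma'$, we have $W_\gamma=W_0^{1-\theta}W_{\gamma'}^\theta$. H\"older's inequality then gives $S_n(\gamma)\leq(d_0/d)^{n(1-\theta)}S_n(\gamma')^\theta$, which tends to $0$.
\endproof

\begin{lemma}\label{lem-upper}
If $\gamma>0$ and $S_n(\gamma)\to0$, then $m(t)\lesssim t^{-1-\gamma}$ for $t\geq1$.
\end{lemma}

\proof
Fix $n$ such that
\begin{equation}\label{choice-n}
3^{1+\gamma}\big(2(d_0/d)^n+S_n(\gamma)\big)\leq1/2.
\end{equation}
Let $q_1,q_2$ be the two projections of the normalized graph of $f^n$, so that $\mu=d^{-n}(q_1)_*q_2^*(\mu)$. Let $Z$ be a finite set which contains the critical points of $q_1$ and $q_2$ and meets every component of the normalized graph. Put $E:=q_1(Z)$. We estimate $m_x(t)$ for $t$ large, uniformly in $x$.

Suppose first that $\dist(x,E)\geq e^{-t/2}$. The disc $B(x,e^{-t})$ has $d_0^n$ lifts by $q_1$. The local form of $q_1$ near $Z$ shows that its derivative satisfies $|q_1'(z)|\gtrsim\dist(q_1(z),E)/\dist(z,Z)$. So each lift has diameter $\lesssim e^{-t/2}$ for the conformal metric $|dz|/\dist(z,Z)$. The map $q_2$ has the form $\zeta\mapsto\zeta^b$ near each point of $Z$ and is unramified elsewhere. Hence, for $t$ large, it is injective on each lift and sends it into a disc of radius $e^{-t/3}$. Thus $m_x(t)\leq(d_0/d)^nm(t/3)$.

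Otherwise, $B(x,e^{-t})\subset B(x_0,2e^{-t/2})$ for some $x_0\in E$, and we apply \eqref{renewal} at $x_0$. For $t$ large, the paths ending outside $J$ do not contribute. Combining the two cases, we find $t_0\geq3$ such that for $t\geq t_0$,
\begin{equation}\label{rec}
m(t)\leq(d_0/d)^nm(t/3)+\max_{x_0\in E}\sum_\ell{e_2(\ell)\over d^n}\,m\Big({e_2(\ell)\over3e_1(\ell)}t\Big),
\end{equation}
where $\ell$ runs over the paths of length $n$ from $x_0$ ending in $J$. Increasing $t_0$, we can assume that all the arguments of $m$ in \eqref{rec} are at least $1$.

For $T\geq1$, put $\rho_T(t):=t\min(t,T)^\gamma$ and $N_T:=\sup_{t\geq1}\rho_T(t)m(t)$. This number is finite because $m(t)\lesssim1/t$. For every $b>0$, we have $\rho_T(t)\leq(b^{-1}+b^{-1-\gamma})\rho_T(bt)$. We also have $\rho_T(t)\leq3^{1+\gamma}\rho_T(t/3)$. So \eqref{rec} and \eqref{choice-n} give, for $t\geq t_0$,
$$\rho_T(t)m(t)\leq3^{1+\gamma}\Big((d_0/d)^n+\max_{x_0\in E}\sum_\ell\big(W_0(\ell)+W_\gamma(\ell)\big)\Big)N_T\leq N_T/2.$$
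It follows that $N_T\leq t_0^{1+\gamma}$. As $t_0$ does not depend on $T$, we can let $T\to\infty$.
\endproof

\begin{lemma}\label{lem-lower}
If \eqref{loop} fails for some $\gamma>0$ at a point $x\in J$, then $\log\dist(\cdot,x)\notin L^{1+\gamma}(\mu)$.
\end{lemma}

\proof
By concatenating loops, we find $n$ such that the loops of length $n$ at $x$ have total $W_\gamma$-weight larger than $3$. Those with $e_1\leq e_2$ satisfy $W_\gamma\leq W_0$, so they contribute at most $1$. Hence the set $\mathcal L$ of loops of length $n$ at $x$ with $e_1>e_2$ has total weight larger than $2$.

Choose $\kappa>1$ such that $\kappa^{1+\gamma}\leq2$ and $b_\ell:=\kappa e_2(\ell)/e_1(\ell)\leq1$ for all $\ell\in\mathcal L$. By \eqref{renewal}, there is $T>0$ such that
$$m_x(t)\geq d^{-n}\sum_{\ell\in\mathcal L}e_2(\ell)\,m_x(b_\ell t)\quad\text{for } t\geq T.$$
The integral $I:=\int_T^\infty t^\gamma m_x(t)\,dt$ is positive because $x\in J$. As $b_\ell\leq1$, a change of variable gives
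$$I\geq d^{-n}\sum_{\ell\in\mathcal L}e_2(\ell)\,b_\ell^{-1-\gamma}\,I=\Big(\kappa^{-1-\gamma}\sum_{\ell\in\mathcal L}W_\gamma(\ell)\Big)I.$$
The factor in front of $I$ is larger than $1$. So $I=+\infty$, which is the assertion.
\endproof

\begin{proof}[End of the proof of Theorem \ref{thm-curve}]
Let $\gamma_1$ be the supremum in the statement. If $0<\gamma<\gamma_1$, Lemmas \ref{lem-paths} and \ref{lem-upper} show that $\log\dist(\cdot,\Sigma)\in L^p(\mu)$ for all $p<1+\gamma$. So $\gamma^*\geq\gamma$ by Theorem \ref{thm-exact}. If $\gamma>\gamma_1$, Lemma \ref{lem-lower} and Theorem \ref{thm-exact} give $\gamma^*\leq\gamma$. Hence $\gamma^*=\gamma_1$.

If $e_1\leq e_2$ for all loops at points of $J$, the sum in \eqref{loop} is at most $d_0^n$ for every $\gamma$. Conversely, a single such loop with $e_1>e_2$ violates \eqref{loop} for $\gamma$ large.
\end{proof}

\section{Examples and sharpness}\label{sec-ex}

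We now prove Theorem \ref{thm-sharp}. Let $f$ be as in that statement, with $k=1$ in the first case. The preimages of a point $w\in(\C^*)^k$ are the $d$ points
\begin{equation}\label{preim}
(\zeta,w_1,\ldots,w_{k-1})\quad\text{with}\quad P(\zeta)=v(w),
\end{equation}
where $v(w):=w_1^a$ if $k=1$ and $v(w):=w_1^aw_k$ if $k\geq2$. They all lie in $(\C^*)^k$. So $d_k=d$. When $k=1$, we clearly have $d_0=a$.

\begin{lemma}\label{lem-degree}
If $k\geq2$ and $d\geq a+2$, then $d_{k-1}<d$ and $d_{k-1}\leq a+(d/a)^{k-1}$.
\end{lemma}

\proof
The function $x\mapsto x-a-(d/x)^{k-1}$ is increasing on $(0,\infty)$, negative at $a$ and positive at $d$. Its zero $\rho$ therefore satisfies $a<\rho<d$ and $\rho\leq a+(d/a)^{k-1}$. We show that $d_{k-1}\leq\rho$.

Formula \eqref{preim} makes sense for all $w\in\C^k$, and in this proof we use it to define $f_*$ on the whole of $\C^k$. This operator preserves continuous p.s.h.\ functions. Put $l_j(z):=\log^+|z_j|$. The roots of $P(\zeta)=v$ satisfy $|\zeta|\leq C\max(1,|v|)^{1/d}$. Hence
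$$f_*l_1\leq a\,l_1+l_k+C\quad\text{and}\quad f_*l_j=d\cdot l_{j-1}\ \text{ for }2\leq j\leq k.$$
Let $l:=\sum c_jl_j$ with $c_1:=1$ and $c_j:=d^{k-j}\rho^{j-k-1}$ for $j\geq2$. We have
$$ac_1+d\cdot c_2=\rho c_1,\qquad d\cdot c_{j+1}=\rho c_j\ \text{ for }2\leq j<k,\qquad c_1=\rho c_k.$$
So $f_*l\leq\rho l+C$, and $f_*^nl\leq\rho^nl+C_n$ for some constants $C_n$.

The Fubini--Study form $\omega$ has the potential $u:={1\over2}\log(1+\norm{z}^2)$ on $\C^k$, and $1+u$ is comparable to $1+l$. Thus $f_*^nu\leq C\rho^nu+C_n'$ with $C$ independent of $n$. This growth bound implies that $\ddc f_*^nu$ has mass at most $C\rho^n$ on $\C^k$. The $L^1$-form $(f^n)_*\omega$ agrees with $\ddc f_*^nu$ on a dense Zariski open set. Hence $\norm{(f^n)^*(\omega^{k-1})}=\norm{(f^n)_*\omega}\leq C\rho^n$.
\endproof

In both cases the measure $\mu$ is therefore defined, and it gives full mass to $(\C^*)^k$.

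\begin{lemma}\label{lem-tail}
With $p:=\log d/\log a$, we have $\mu\{|z_1|\leq e^{-t}\}\gtrsim t^{-p}$ for $t\geq1$.
\end{lemma}

\proof
For $v\neq0$, let $\sigma(v)$ be a root of smallest modulus of the equation $\zeta^d+d\cdot\zeta-v/2=0$. The product of the $d$ roots has modulus $|v|/2$, and the sum of their inverses is $2d/v$. Hence
\begin{equation}\label{root}
|\sigma(v)|\leq(|v|/2)^{1/d}\quad\text{and}\quad|\sigma(v)|\leq|v|/2.
\end{equation}
For $w\in(\C^*)^k$, let $g(w)$ be the preimage \eqref{preim} with $\zeta=\sigma(v(w))$. For $t\geq0$, put
$$\Omega_t:=\big\{z\in(\C^*)^k:\,|z_1|\leq e^{-t}\text{ and }|z_j|\leq1\text{ for all }j\big\}.$$

We first check that $\mu(\Omega_0)>0$. Fix $w\in(\C^*)^k$ and let $x_n$ be the logarithm of the modulus of the first coordinate of $g^n(w)$. For $n\geq k$, the other coordinates of $g^n(w)$ have moduli $e^{x_{n-1}},\ldots,e^{x_{n-k+1}}$. The first inequality in \eqref{root} gives
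$$x_{n+1}\leq\theta\max(x_n,\ldots,x_{n-k+1})-d^{-1}\log2,$$
where $\theta:=a/d$ if $k=1$ and $\theta:=(a+1)/d$ if $k\geq2$. Since $\theta<1$, the sequence $(x_n)$ is bounded above and $\limsup x_n<0$. So $g^n(w)\in\Omega_0$ for $n$ large. Therefore $\sum_nf_*^n\one_{\Omega_0}>0$ holds $\mu$-almost everywhere, and \eqref{inv} implies that $\mu(\Omega_0)>0$.

The second inequality in \eqref{root} gives $g(\Omega_t)\subset\Omega_{at+\log2}$. So $f_*\one_{\Omega_{at+\log2}}\geq\one_{\Omega_t}$ off $\Sigma$, and \eqref{inv} yields
$$\mu(\Omega_{at+\log2})\geq d^{-1}\mu(\Omega_t).$$
By induction, $\mu(\Omega_{a^{n-1}\log2})\geq d^{-n}\mu(\Omega_0)$ for $n\geq1$. The lemma follows because $d=a^p$.
\endproof

\begin{proof}[End of the proof of Theorem \ref{thm-sharp}]
By Lemma \ref{lem-tail}, the quasi-p.s.h.\ function $\log|z_1|-{1\over2}\log(1+\norm{z}^2)$ is not in $L^p(\mu)$. Theorem \ref{thm-exact} then gives $\gamma^*(f)\leq\log d/\log a-1$.

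When $k=1$, this upper bound equals $\gamma_0(f)$, and Theorem \ref{thm-main} with $\lambda=a$ shows that it is attained. This proves (1). When $k\geq2$, the other inequalities in (2) follow from Lemma \ref{lem-degree} and Theorem \ref{thm-main}.

Finally, let $k\geq2$ and $0\leq s\leq1/(k-1)$. Take $d:=\lfloor a^{1+s}\rfloor+2$. Then $a+2\leq d\leq2a^{1+s}$, so that $a+(d/a)^{k-1}\leq2^ka$. Consequently,
$${\log d\over\log(2^ka)}-1\leq\gamma_0(f)\leq\gamma^*(f)\leq{\log d\over\log a}-1,$$
and both ends tend to $s$ as $a\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, Degree growth of meromorphic surface maps, \textit{Duke Math. J.} \textbf{141} (2008), 519--538.

\bibitem{DP} J.-P. Demailly and M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, \textit{Ann. of Math.} \textbf{159} (2004), 1247--1274.

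\bibitem{DiF} E. Di Nezza and C. Favre, Regularity of push-forward of Monge--Amp\`ere measures, \textit{Ann. Inst. Fourier} \textbf{68} (2018), 2965--2979.

\bibitem{DG} J. Diller and V. Guedj, Regularity of dynamical Green's functions, \textit{Trans. Amer. Math. Soc.} \textbf{361} (2009), 4783--4805.

\bibitem{DS-CMH} T.-C. Dinh and N. Sibony, Distribution des valeurs de transformations m\'eromorphes et applications, \textit{Comment. Math. Helv.} \textbf{81} (2006), 221--258.

\bibitem{DS-Acta} T.-C. Dinh and N. Sibony, Super-potentials of positive closed currents, intersection theory and dynamics, \textit{Acta Math.} \textbf{203} (2009), 1--82.

\bibitem{DS-CIME} T.-C. Dinh and N. Sibony, Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings, in \textit{Holomorphic dynamical systems}, Lecture Notes in Math. \textbf{1998}, Springer, 2010, 165--294.

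\bibitem{DW} T.-C. Dinh and H. Wu, Regularity of the equilibrium measure for meromorphic correspondences, \textit{Anal. Math. Phys.} \textbf{13} (2023); arXiv:2301.12786.

\bibitem{FJ} C. Favre and M. Jonsson, Brolin's theorem for curves in two complex dimensions, \textit{Ann. Inst. Fourier} \textbf{53} (2003), 1461--1501.

\bibitem{Guedj-vol} V. Guedj, Decay of volumes under iteration of meromorphic mappings, \textit{Ann. Inst. Fourier} \textbf{54} (2004), 2369--2386.

\bibitem{Guedj-Ann} V. Guedj, Ergodic properties of rational mappings with large topological degree, \textit{Ann. of Math.} \textbf{161} (2005), 1589--1607.

\bibitem{Hormander} L. H\"ormander, \textit{An introduction to complex analysis in several variables}, third edition, North-Holland, 1990.

\bibitem{Kesten} H. Kesten, Random difference equations and renewal theory for products of random matrices, \textit{Acta Math.} \textbf{131} (1973), 207--248.

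\bibitem{LV} M. Luo and M. Vergamini, Green currents of holomorphic correspondences on compact K\"ahler manifolds, arXiv:2603.06093 (2026).

\bibitem{Monakov} G. Monakov, Log-H\"older regularity of stationary measures, arXiv:2407.00344 (2024).

\end{thebibliography}

\end{document}
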